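\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf A Nonrenormalization Theorem for the Spinon-Gauge System}

\vspace{18pt}
{\bf ABSTRACT}
\end{center}

\noindent
The spinon-gauge system was argued long ago to have a fixed point with dynamical exponent $z=3$. With both sides of the Fermi surface included, this has been verified only through three loops, and a divergence found at four loops has been taken to mean that it fails. We show that the gauge stiffness, which determines $z$, is not renormalized at any order, for any number of flavors. With infrared and ultraviolet regulators in place, the static polarization is $u|q|+o(q^2)$. For the gauge field $u$ is a relevant parameter which must be tuned, while for the closely related Ising-nematic theory it vanishes identically. In both cases a scaling fixed point described by the loop expansion has $z=3$ exactly. We also obtain the full four-loop polarization at zero temperature and prove that it contains no logarithm.

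\section{Introduction}

A two-dimensional Fermi surface coupled to a gauge field is among the simplest models of a metal without quasiparticles, yet its critical exponents are still in doubt. Polchinski~[1] argued that the growth of the gauge coupling ends at a fixed point. There frequency scales as the cube of the momentum along the Fermi surface, so that the dynamical exponent is $z=3$ (see also ref.~[2]). His argument used a large number $n$ of spinon flavors to justify Migdal's theorem. He also conjectured that no logarithms would appear at higher order, since all the spinons in one patch of the Fermi surface move the same way.

The large-$n$ argument turned out to be insufficient, because infinitely many graphs survive the limit~[3]. The conjecture was later proved for a single patch by Sur and Lee~[4]. On a closed Fermi surface, however, each gauge mode couples to two opposite patches, and Metlitski and Sachdev~[5] found that logarithms then do appear. They showed that the Ward identities leave two exponents undetermined. One is the anomalous dimension of the spinon, which is nonzero at three loops. The other is $z$, which differs from 3 if the stiffness $\chi$, the coefficient of $B^2$, is renormalized. Through three loops it is not. The same analysis describes the Ising-nematic critical point, whose action differs by one sign.

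Whether $z=3$ is exact has remained open. Deforming the theory does not settle the matter. A nonanalytic gauge action~[6] protects $z$ by an argument which fails just at the physical value. The expansion in codimension~[7] leaves the question explicitly unanswered, and random flavor couplings~[8] give $z=3$ at $n=\infty$. The calculation which goes furthest is that of Holder and Metzner~[9,10]. They evaluated one class of four-loop graphs numerically and found a divergence consistent with $q^2\ln^5\Lambda$. They concluded that $z\neq3$, and that the theory might not be renormalizable.

We will find instead that $\chi$ is protected to all orders. The idea is simple. A virtual process of small size can take place anywhere along the Fermi surface, and it responds to a gauge field of momentum $q$ over a stretch of the surface whose length is proportional to $1/|q|$. The polarization is therefore $1/|q|$ times a structure factor. If the structure factor is smooth and even, there can be terms $|q|$ and $|q|^3$, but no term $q^2$. In the next section we make this precise; most of the work lies in showing that the structure factor is smooth enough. In section~3 we remove the infrared regulator, compute all graphs through four loops, and compare with ref.~[9].

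It is as well to say at the outset what is and is not proved. The theorem of section~2 holds at every order of the regulated loop expansion, and needs no further assumption. To deduce from it that $z=3$, we use the scaling hypothesis of ref.~[5]. Through four loops we verify the absence of logarithms directly, without that hypothesis. We do not address the convergence of the series, nor pairing and other effects which involve the whole Fermi surface~[11].

\section{Sliding Symmetry and the Gauge Stiffness}

Let $x$ be normal to the Fermi surface and $y$ tangent to it, and set the Fermi velocity and radius of curvature to unity. The Euclidean Lagrangian for the two patches is~[5]
\begin{equation}
L=\sum_{s=\pm}\psi_s^\dagger\Bigl(\eta\partial_\tau-is\partial_x-\tfrac12\partial_y^2+g_sa\Bigr)\psi_s+\frac{n\chi}{2}(\partial_ya)^2 ,
\end{equation}
with a sum over $n$ flavors understood. The gauge theory has $g_+=-g_-=1$ and the nematic theory $g_+=g_-=1$. As in refs.~[5,9], we expand about the propagators of ref.~[1],
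\begin{equation}
G_s=\frac{1}{i\sigma(\omega)-sk_x-k_y^2/2},\qquad
D(\nu,l)=\frac{|l|}{n(\chi|l|^3+\gamma|\nu|)},
\end{equation}
and subtract the one-loop self-energies by counterterms. Here $l$ is the $y$-momentum, and
\begin{equation}
\sigma(\omega)=\eta\omega+\frac cn|\omega|^{2/3}\sgn\omega,\qquad
\gamma=\frac1{2\pi},\qquad c=\frac{1}{2\pi\sqrt3\,\chi^{2/3}\gamma^{1/3}} .
\end{equation}
We denote by $\Pi(q)$ the correction to $D^{-1}$ at zero frequency.

The action has a sliding symmetry, $y\to y+\theta x$, which moves the fermions along the Fermi surface~[5]. It is this which makes $D$ independent of $l_x$, and the regulator must respect it. We work at temperature $T>0$, keep only internal gauge frequencies $0<|\nu|<\Lambda^3$, and multiply $D$ by a smooth even function of $l$ which vanishes for $|l|>\Lambda$. Then $|\sigma|$ is bounded away from zero, and $D/|l|$ is even and continuously differentiable, with compact support. No other property of $\sigma$ or $D$ will matter. Counterterms which modify these two functions, including a term $|l|$ in $D^{-1}$, are therefore covered by the same argument.

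Our aim is to show that at each order
\begin{equation}
\Pi(q)=u|q|+o(q^2),\qquad u=0\ \ \mbox{if}\ \ g_+=g_- . \label{thm}
\end{equation}
We first evaluate a general fermion loop, then extract the factor $1/|q|$ and a factor of $q$ for each external leg, and finally study what is left.

Since $D$ does not depend on $l_x$, the two ends of a gauge line lie at the same $x$. It is then natural to regard $x$ as the time in a quantum mechanics of the coordinate $y$.\footnote{The mixed $(\omega,x)$ representation, and the associated noncommutative phases, were used for one patch in ref.~[4].} With $p=-i\partial_y$, the Fourier transform in $k_x$ gives
\begin{equation}
G_s(\omega;x)=-i\,[\theta(sx)-\theta(-\omega)]\,e^{-sxH},\qquad H=\sigma(\omega)+\tfrac i2p^2 . \label{G}
\end{equation}
This vanishes unless $s\omega x\geq0$, and falls off as $e^{-|\sigma x|}$.

Consider a loop whose $i$th vertex lies at $x_i$ and brings in $(\nu_i,l_i)$, and define $m_i=l_ix_i$. The free evolution turns $e^{il_iy}$ into $e^{i(l_iy+sm_ip)}$. Multiplying these operators and using ${\rm Tr}\,e^{i(\alpha y+\beta p)}=2\pi\delta(\alpha)\delta(\beta)$, we find for the loop
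\begin{equation}
2\pi\,\delta\Bigl(\sum l_i\Bigr)\,\delta\Bigl(\sum m_i\Bigr)\;w\;\exp\Bigl\{-\frac{is}{2}\sum_{i<j}(l_im_j-l_jm_i)\Bigr\}, \label{loop}
\end{equation}
where
\begin{equation}
w=T\sum_\omega\prod_i(-i)\sgn(\omega_i)\,\theta\bigl(s\omega_i(x_i-x_{i+1})\bigr)\,e^{-|\sigma(\omega_i)(x_i-x_{i+1})|}
\end{equation}
and $\omega_i$ is the frequency on the $i$th side. The second delta function comes from the integral along the Fermi surface. It is the conservation law of the sliding symmetry. A loop of nonzero extent in $x$ must carry frequencies of both signs, so the sum in $w$ is finite, and $w$ decays exponentially with the extent. For a loop $f$, let $\Gamma_f$ be the sum of~(\ref{loop}) over the orderings of its vertices, with the delta functions removed.

Now view a graph for $\Pi$ as a network whose nodes are the fermion loops and whose edges $e$ are the gauge lines. Loops with only two legs, both internal, are cancelled by the counterterm. The network cannot be disconnected by cutting one line, since that line would have $\nu=0$.

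Let the external legs carry momenta $\pm q$ and lie at $x=0$ and $x=x'$. Add up the arguments of the delta functions $\delta(\sum m_i)$ over all loops. Each internal line appears twice with opposite signs, so the total is $-qx'$. The integral over $x'$ therefore sets $x'=0$ and gives a factor $1/|q|$. The remaining constraints say that the $m_e$ form a conserved flow on the network, as do the $l_e$ apart from the injection of $q$. Changing variables from $x_e$ to $m_e$,
\begin{equation}
\Pi(q)=\frac1{|q|}\sum\int d^Nl\,d^Nm\,\prod_e\frac{D(\nu_e,l_e)}{|l_e|}\prod_f\Gamma_f ,\qquad x_e=\frac{m_e}{l_e}. \label{master}
\end{equation}
Here $N$ is the number of independent cycles of the network. The sum runs over graphs and a finite set of frequencies, with constant weights.

An external leg has $\nu=0$ and $m=0$. It can be attached to any side $b$ of a loop which crosses $x=0$. By~(\ref{loop}), the sum over these choices is a factor
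\begin{equation}
-ig_s\sum_b\sgn(\omega_b)\,e^{iqy_b},\qquad y_b=s\sum_{i\ {\rm before}\ b}m_i .
\end{equation}
If both external legs are on one loop, the two factors simply multiply. The loop alternately enters and leaves the region $x<0$, with $\sgn\omega_b$ equal to $s$ and $-s$ respectively. The constant term therefore cancels,\footnote{That a symmetrized loop vanishes with one of its momenta is known from refs.~[9,10], as is the constraint on two-leg loops used below.} and the factor is
\begin{equation}
g_s\,q\,r_f+O(q^2),\qquad r_f=-\sum_{i\in f,\ x_i<0}m_i . \label{dip}
\end{equation}
The quantity $r_f$ is the dipole moment of the loop at $x=0$. We may now write the integrand of~(\ref{master}) as $q^2F$, so that
\begin{equation}
\Pi(q)=|q|\,R(q),\qquad R(q)=\sum\int d^Nl\,d^Nm\,F(q;l,m).
\end{equation}
The graph is connected and touches $x=0$, so $|F|\leq Ce^{-\zeta\sum|x_e|}$ for some $\zeta>0$. Reflection of $y$ shows that $R$ is even. To obtain~(\ref{thm}) we must show that $R$ has no term proportional to $|q|$. This is not automatic, because of the step functions in $w$.

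First we dispose of loops with just two internal legs. If such a loop carries both external legs, the delta functions give $x_1=x_2$. No side then crosses $x=0$, and the loop vanishes. If it carries one, we need $x_1x_2<0$. Together with $m_1+m_2=0$ and $|l_1+l_2|=|q|$, this forces $|l_1|<|q|$. The integral $dl_1\,dm_1$ then makes the contribution to $R$ of order $q^2$. We may thus assume that every loop has at least three internal legs.

The function $\Gamma_f$ is smooth except on walls where two of its vertices have the same $x$. The height of the step in~(\ref{G}) does not depend on $\omega$. Adding the two orderings of the vertices, the nonsmooth part near $x_1=x_2$ is therefore proportional to
\begin{equation}
\theta(x_1-x_2)\,\bigl[\,e^{sx_1H}V_1e^{-sx_1H},\ e^{sx_2H}V_2e^{-sx_2H}\,\bigr],\qquad V_i=e^{il_iy-i\nu_i\tau}.
\end{equation}
The $V_i$ commute, and with three or more legs the frequency sums are finite and may be shifted freely.\footnote{With two legs the shift is anomalous, and produces the Landau damping.} Hence $\Gamma_f$ is continuous. Its normal derivative has a jump, found by replacing the two vertices with $[[H,V_1],V_2]$. The same is true after dividing by $q$, because with three or more internal legs no wall is confined to $q=0$.

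Route $q$ along a fixed path in the network, and differentiate at fixed $m$. On this path $\partial x_e/\partial q=\mp x_e/l_e$. Since $F$ is continuous and piecewise smooth, we have, with a smaller $\zeta$,
\begin{equation}
|\partial_qF|\leq C\Bigl(1+\sum_e\frac1{|l_e|}\Bigr)\exp\Bigl(-\zeta\sum_e|m_e/l_e|\Bigr).
\end{equation}
No single line disconnects the network, so any given $m_e$ can be taken as one of the independent variables. Its integral supplies a factor $|l_e|$, which cancels the pole. Thus $\int d^Nm\,|\partial_qF|$ is bounded uniformly in $q$ and $l$. The strips $|l_e|<\epsilon$ contribute $O(\epsilon)$ to $[R(q)-R(0)]/q$, and outside them dominated convergence applies. The one-sided derivatives therefore exist, and
\begin{equation}
R'(0^\pm)=\sum\int d^Nl\,d^Nm\;\partial_qF(0^\pm;l,m).
\end{equation}

These two derivatives can differ only if a generic point $(l,m)$ lies on a wall at $q=0$, and crosses it as $q$ varies. The two ends of a single line stay on their wall for all $q$, and cause no trouble. For distinct lines we need $m_e/l_e=m_{e'}/l_{e'}$ for all conserved flows. This means that $e$ and $e'$ always carry the same flow, so that cutting both splits the network. If the two external legs are on the same side of the cut, the point again stays on the wall.

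The one dangerous case is thus a two-line cut which separates the external legs, with $e$ and $e'$ ending on the same loop. Then $x_e-x_{e'}$ is linear in $q$, and $F$ has a kink. Let $A$ be the side of the cut which contains that loop. At $q=0$ we have $V_{e'}=V_e^{-1}$, and the strength of the kink is given by the vertex
\begin{equation}
[[H,V_e],V_e^{-1}]=2\sigma(\omega)-\sigma(\omega+\nu_e)-\sigma(\omega-\nu_e)-il_e^2 .
\end{equation}
This contains neither $y$ nor $p$. We may therefore reverse $(l,m)$ on all lines inside $A$, leaving the rest of the graph alone. The positions, propagators and phases are unchanged. But $A$ contains exactly one external leg, and its dipole factor~(\ref{dip}) changes sign. The kink integrates to zero. If there are several such kinks their contributions add, and each vanishes separately.

We conclude that $R'(0^+)=R'(0^-)$. Since $R$ is even, both are zero, and the first part of~(\ref{thm}) follows with $u=R(0)$.

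For the second part, set $q=0$ and sum over the loops to which the external legs are attached. By~(\ref{dip}), the integrand becomes that of a vacuum graph multiplied by $-P^2$, where
\begin{equation}
P=\sum_fg_fr_f=-\sum_{e:\ x_e<0}\bigl(g_{f(e)}-g_{f'(e)}\bigr)\,m_e
\end{equation}
and the line $e$ runs from $f'(e)$ to $f(e)$. For $g_+=g_-$ this vanishes at every point of the integration region, which completes the proof.\footnote{Unequal curvatures only rescale the phase in~(\ref{loop}) and the dipole moments, so the first part of~(\ref{thm}) does not need inversion symmetry.} With equal couplings the dipole moment is the center of mass, which internal forces cannot move. The same mechanism underlies Kohn's theorem and the $q^4$ projected structure factor of quantum Hall liquids~[12].

Now consider the consequences for the fixed point. The term $u|q|$ is relevant. In the nematic theory it is absent, while in the gauge theory we cancel its $T=0$ value by a counterterm. According to ref.~[5], the static inverse propagator at a fixed point has dimension $z-1$, when $q$ has dimension 1 and frequency has dimension $z$. The scaling hypothesis then gives
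\begin{equation}
D^{-1}(q,T)=T^{(z-1)/z}\,{\cal F}(q/T^{1/z}),
\end{equation}
including the terms of the expansion at small $q$. The coefficient of $q^2$ varies as $T^{1-3/z}$. By~(\ref{thm}), this coefficient equals $n\chi$ at every order and for every $T$ and $\Lambda$. Hence
\begin{equation}
z=3
\end{equation}
to all orders, for any $n$. Equivalently, the counterterm for $\chi$, read off at small $q$ with an infrared regulator, is zero. The scaling of frequency and momenta found in ref.~[1] thus survives both the failure of Migdal's theorem and the inclusion of the second patch.

\section{Four Loops}

In the previous section we took $q\to0$ at fixed cutoff. One might worry that the opposite order of limits gives a different answer, especially as it is the one used in ref.~[9]. We now set $T=\eta=0$, remove the cutoff on $l$, and examine all graphs through four loops.

The net frequency which a loop carries across a plane of constant $x$ has the sign of $s$. The total must vanish, so every nonzero graph involves both patches~[3,4]. The loops that we need consist of a particle-hole pair, created at the first vertex with frequency $\nu$ and destroyed at the last with frequency $\nu'$. If the frequency changes once, after a distance $x_1$ and with a distance $x_2$ still to go, the frequency integral is
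\begin{equation}
W=\int_0^{\min(\nu,\nu')}\frac{d\omega}{2\pi}\,e^{-[\sigma(\omega)+\sigma(\nu-\omega)]x_1-[\sigma(\omega)+\sigma(\nu'-\omega)]x_2}.
\end{equation}
Each intermediate vertex can be attached to the particle or to the hole, and the sum is a commutator of exponentials. Including flavors and couplings, the $k$-leg vertex in the effective gauge action is then
\begin{equation}
2\pi\,\delta\Bigl(\sum l_i\Bigr)\,\delta\Bigl(\sum m_i\Bigr)\;n\,g_s^k\,W\prod_{\rm intermediate}2\sin\frac{l_ir_i}{2},\qquad
r_i=\sum_{x_j<x_i}l_j(x_i-x_j). \label{rule}
\end{equation}

The first contribution is at three loops, where two fermion loops are joined by two lines and each carries one external leg. Putting $\nu'=\nu$ and $x=x_1+x_2$, and placing the external legs a fraction $t$ of the way along,
\begin{equation}
\Pi_3=-\frac{8n^2g_+g_-}{(2\pi)^2|q|}\int_0^\infty\! d\nu\,dx\int_0^1\! dt\;W^2D(\nu,qt)\,D(\nu,q-qt)\,\sin^2\frac{q^2xt(1-t)}2 . \label{three}
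\end{equation}
This provides a check on our rules. At large $n$ the damping term dominates $D$, and the integrals over $\nu$, $x$ and $t$ are elementary. They give $\Pi_3=-g_+g_-C_3\,n^{3/2}\chi q^2$, with
\begin{equation}
C_3=\frac{9\pi\,3^{3/4}}{128\sqrt2}\int_0^1\frac{dv\,dv'}{[h(v)+h(v')]^{3/2}},\qquad h(v)=v^{2/3}+(1-v)^{2/3}.
\end{equation}
Expanding $h$ about its mean value $6/5$ gives $C_3\approx0.096$, in agreement with ref.~[5]. A finite term of this kind does not conflict with~(\ref{thm}). It comes from frequencies which vanish with $q$.

At four loops there are three gauge lines, and two families of graphs. In the first, one loop of~(\ref{three}) acquires an extra line. The self-energy part of this correction is cancelled by the counterterm. In the vertex part the extra line has frequency less than $\nu$, so the sine belonging to that loop is replaced by a factor of at most $Cx\nu^{2/3}$. Bound the other sine by $q^2x$, each $D$ by $C|q|/\nu$, and each frequency integral by $\nu e^{-\sigma(\nu)x}$. The region $\nu>\Lambda^3$ then contributes $O(|q|^3/\Lambda)$. At small $\nu$ the bound $D\leq C\nu^{-2/3}$ gives convergence. This family is finite.

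In the second family, all three lines run between the two loops. By reflection in $x$ we may place the external legs in the first interval, a distance $\xi$ from the first vertex, and multiply by two. Let $\kappa$ be the net external momentum entering the $+$ loop. It is zero if both legs are on the same loop and $\pm q$ otherwise. Let $r$ be the value of $r_i$ at the middle gauge line. The constraints fix the three momenta, up to sign, to be
\begin{equation}
l=\frac r{x_1}-\kappa\Bigl(1-\frac\xi{x_1}\Bigr),\qquad
l'=\frac r{x_1}+\frac r{x_2}+\kappa\frac\xi{x_1},\qquad l''=\frac r{x_2},
\end{equation}
with Jacobian $1/x_1x_2$. Define
\begin{equation}
\Phi(\kappa)=D(\nu,l)\sin^2\frac{q\xi l}2\;\,D(\nu-\nu',l')\sin^2\frac{rl'}2 .
\end{equation}
The rule~(\ref{rule}) then gives for the whole family
\begin{align}
\Pi_4={}&\frac{32n^2g_+g_-}{(2\pi)^4|q|}\int_0^\infty\frac{d\nu\,d\nu'\,dx_1\,dx_2}{x_1x_2}\int_0^{x_1}d\xi\int_{-\infty}^\infty dr\;W^2D(\nu',l'')\nonumber\\
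&\times\Bigl\{(g_+-g_-)^2\,\Phi(0)+g_+g_-\bigl[2\Phi(0)-\Phi(q)-\Phi(-q)\bigr]\Bigr\}. \label{four}
\end{align}
We cut this off at $\max(\nu,\nu')=\Lambda^3$. Scaling out $\mu^3=\max(\nu,\nu')$,
\begin{equation}
\Pi_4=\frac1{|q|}\int_0^\Lambda d\mu\,\mu^2\,S(q/\mu). \label{shell}
\end{equation}
A logarithm would require a term $|q|^3$ in $S(q)$ at small $q$. We now show that there is none.

Write $\nu=\alpha^3$, $\nu'=\beta^3$ and $|\nu-\nu'|=\rho^3$. The function $S$ is an integral over $\max(\alpha,\beta)=1$, with measure $\alpha^2d\alpha$ or $\beta^2d\beta$. Concavity of $\sigma$ gives
\begin{equation}
W\leq\min(\alpha,\beta)^3\,e^{-(c/n)(\alpha^2x_1+\beta^2x_2)} .
\end{equation}
Regarding $D\sin^2(\lambda l/2)$ as the product of $l^2D$ and $l^{-2}\sin^2(\lambda l/2)$, we also have
\begin{equation}
\Bigl|\partial_l^j\Bigl[D(\nu,l)\sin^2\frac{\lambda l}2\Bigr]\Bigr|\leq C\Bigl(|\lambda|+\frac1\alpha\Bigr)^j\min(\lambda^2,l^{-2}),\qquad j\leq2 ,
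\end{equation}
and similarly for the second factor of $\Phi$. Take $|\kappa|\leq|q|\leq1$, and put $x_<=\min(x_1,x_2)$. Then $|l'|\geq|r|/x_<-1$, so that
\[
\min(r^2,l'^{-2})\leq \frac{CQ}{1+r^2},\qquad Q=(1+x_<^2)^2 .
\]
Since $l$ and $l'$ depend on $\kappa$ with slopes less than one, it follows that
\begin{equation}
|\Phi|\leq Cq^2x_1^2Q,\qquad
|\Phi''|\leq Cq^2x_1^2Q\Bigl(1+|q|x_1+\frac1\alpha+\frac1\rho\Bigr)^2 . \label{bound}
\end{equation}

The square bracket in~(\ref{four}) is at most $q^2\sup|\Phi''|$. The $r$ integral gives $\int dr\,D(\nu',l'')\leq Cx_2/\beta$, and the $\xi$ integral gives $x_1$. The factor $Q$ is harmless, because one of $\alpha$ and $\beta$ equals one. After the $x$ integrals, the contribution of the square bracket to $S$ is bounded by the integral of
\begin{equation}
Cq^4\,\frac{\min(\alpha,\beta)^6}{\alpha^6\beta^3}\Bigl(1+\frac{q^2}{\alpha^4}+\frac1{\alpha^2}+\frac1{\rho^2}\Bigr).
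\end{equation}
Over $\alpha>|q|$ this integral is $O(q^4)$. For $\alpha<|q|$ we use the first bound in~(\ref{bound}) instead, which gives $O(|q|^5)$.

In the remaining term $\Phi(0)$, replace $\sin^2(q\xi l/2)$ by $(q\xi l/2)^2$. The error is at most $Cq^4x_1^2Q$, which again integrates to $O(q^4)$. Thus
\begin{equation}
S(q)=(g_+-g_-)^2s_0\,q^2+O(q^4),
\end{equation}
with $s_0$ finite. At large $q$, the estimate $|\Phi|\leq C\alpha^{-2}\rho^{-2}$ shows that $S$ is bounded. Inserting these facts into~(\ref{shell}), and including the first family, the complete four-loop polarization is
\begin{equation}
\Pi^{\rm 4\,loop}(q)=(g_+-g_-)^2s_0\,\Lambda|q|+C_4\,q^2+O(|q|^3/\Lambda) \label{final}
\end{equation}
with $C_4$ finite. There is no logarithm in either theory, and the nematic polarization is finite without any subtraction.

We can now see how this is related to the earlier work. The graphs computed in ref.~[9] have one external leg on each loop, and are the terms $\Phi(\pm q)$ in~(\ref{four}). They are negative for either sign of $g_+g_-$, and divergent, as found there. The divergence, however, is proportional to $\Lambda|q|$, and in the nematic theory it is cancelled by the graphs with both legs on one loop. The power counting of ref.~[10] obtains the factor $q^2$ from the external legs but not the factor $1/|q|$. The latter comes from $l_x\sim\mu^3/|q|$, far outside the scaling region $l_x\sim\mu^2$. In ref.~[9] this region is truncated by a cutoff on $l_x$, and a simple logarithm is obtained after adding a term $(l_x/l)^2$ to $D^{-1}$. Both steps break the sliding symmetry, on which the theorem depends. We have not tried to reproduce the numerical fit.

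For the gauge field the integrand of $s_0$ has a definite sign, so the term $|q|$ allowed by the theorem is really present, with negative coefficient. It measures the flux through a triangular fermion path, as does the interaction-induced orbital magnetism of an ordinary metal~[13]. The $z=3$ gauge theory therefore lies on a critical surface, reached by tuning $u$. We do not follow the flow away from that surface.

To conclude, the stiffness of the two-patch theory is not renormalized at any order, and the four-loop evidence for an anomalous $z$ does not survive a regulator which respects the sliding symmetry. The spinon anomalous dimension is left as the only unknown exponent of ref.~[5]. Beyond four loops we have relied on scaling to exchange the limit $q\to0$ with the removal of the regulators. A uniform bound like the one in this section, valid at all orders, would remove that last assumption.

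\vspace{24pt}
\centerline{\bf References}

\begin{itemize}
\item[1.] J. Polchinski, Nucl. Phys. {\bf B422} (1994) 617.
\item[2.] P. A. Lee, Phys. Rev. Lett. {\bf 63} (1989) 680;\\
B. L. Altshuler, L. B. Ioffe, and A. J. Millis, Phys. Rev. {\bf B50} (1994) 14048.
\item[3.] S.-S. Lee, Phys. Rev. {\bf B80} (2009) 165102.
\item[4.] S. Sur and S.-S. Lee, Phys. Rev. {\bf B90} (2014) 045121.
\item[5.] M. A. Metlitski and S. Sachdev, Phys. Rev. {\bf B82} (2010) 075127.
\item[6.] C. Nayak and F. Wilczek, Nucl. Phys. {\bf B417} (1994) 359;\\
D. F. Mross, J. McGreevy, H. Liu, and T. Senthil, Phys. Rev. {\bf B82} (2010) 045121.
\item[7.] D. Dalidovich and S.-S. Lee, Phys. Rev. {\bf B88} (2013) 245106.
\item[8.] I. Esterlis, H. Guo, A. A. Patel, and S. Sachdev, Phys. Rev. {\bf B103} (2021) 235129.
\item[9.] T. Holder and W. Metzner, Phys. Rev. {\bf B92} (2015) 041112.
\item[10.] T. Holder and W. Metzner, Phys. Rev. {\bf B92} (2015) 245128.
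\item[11.] M. A. Metlitski, D. F. Mross, S. Sachdev, and T. Senthil, Phys. Rev. {\bf B91} (2015) 115111;\\
W. Ye, S.-S. Lee, and L. Zou, Phys. Rev. Lett. {\bf 128} (2022) 106402;\\
S. Kukreja, D. M. Willerton, and S.-S. Lee, arXiv:2601.21047.
\item[12.] W. Kohn, Phys. Rev. {\bf 123} (1961) 1242;\\
S. M. Girvin, A. H. MacDonald, and P. M. Platzman, Phys. Rev. {\bf B33} (1986) 2481.
\item[13.] L. G. Aslamazov and A. I. Larkin, Sov. Phys. JETP {\bf 40} (1975) 321;\\
F. von Oppen, D. Ullmo, and H. U. Baranger, Phys. Rev. {\bf B62} (2000) 1935.
\end{itemize}

\end{document}
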